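\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\Orth}{\operatorname{Orth}}
\newcommand{\Adm}{\operatorname{Adm}}

\begin{document}

\begin{center}
{\Large\bf Elliott bases for all simple $U(n)$-modules\\[2pt]
adapted to the branching $U(n)\supset O(n)$}
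\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We consider the state labelling problem for $U(n)\supset O(n)$. For $n=3$ Elliott
solved it by projecting angular momentum out of the highest weight vector and
specifying which of the projected vectors are to be kept. In the first part we obtain
such a basis for every $n$ and every highest weight, with no stable range condition.
The vectors to be kept are singled out by explicit linear inequalities and parity
conditions on an orthogonal Gel'fand-Zetlin pattern, and the discarded vectors have
triangular expansions in the basis. In the second part we write the overlap matrix as
an ordered product over the positive roots of $\mathfrak{gl}(n)$, which leads to an
explicit orthonormal basis. Finally we recover Elliott's rule for $n=3$ and work out a
non-stable example for $n=5$.
\end{abstract}

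\section{Introduction}
\label{sec1}

The restriction of a simple $U(n)$-module $V(\lambda)$ to $O(n)$ has multiplicities,
so the chain $U(n)\supset O(n)\supset\cdots\supset O(1)$ does not determine a basis.
To supply the missing labels, together with explicit vectors carrying them, is the
state labelling problem. Its best known solution is Elliott's basis for $n=3$
\cite{Elliott}, which is obtained by applying angular momentum projectors to one
intrinsic state. The projected vectors span the module for general reasons. The
difficulty is that they are linearly dependent, and one needs a rule that selects a
basis among them. Draayer found a projected basis for the supermultiplet case $n=4$
\cite{Draayer}, and special families of modules have been treated for larger $n$, see
\cite{Alisauskas}. As far as we know, no selection rule valid for all $\lambda$ has
been given for any $n\geq5$. A labelling of another kind, based on traceless tensors
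and Littlewood's restriction rule, is due to Deenen and Quesne \cite{DQ}. It requires
modification rules outside the stable range. On the mathematical side, Kostant
\cite{Kostant} realized the multiplicity spaces as subspaces of the $O(n)$-modules cut
out by equations. Their dimensions are now known for all $\lambda$ through the tableau
rules of Jang and Kwon \cite{JK}, Watanabe \cite{Watanabe} and Frohmader
\cite{Frohmader}. These rules say how many projected vectors must be kept, but they do
not decide which ones are independent.

We have two aims. The first and main one is to prove a selection rule for all $n$ and
all $\lambda$. The projected vectors $\Psi_{MK}$ are indexed by two orthogonal
Gel'fand-Zetlin patterns, which we write as tableaux. We show in
Theorem~\ref{theo_basis} that a basis is obtained by keeping those $K$ whose weight is
congruent to $\lambda$ modulo $2$ and which satisfy the Littlewood-Richardson
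inequalities for $\lambda$. The proof determines the leading terms of the images of
the highest weight vector under all $O(n)$-homomorphisms. The use of these images goes
back to \cite{Kostant}, and the idea of reading Littlewood-Richardson conditions from
leading monomials is found in the work of Howe and Lee \cite{HL}. Counting the basis
vectors gives a branching rule of the type found in \cite{Frohmader,JK,Watanabe}. We
claim no novelty for this count, and those rules are not used in the proof. The second
aim is to make the basis usable in calculations. We express all overlaps by a product
formula, which is an instance of the Gindikin-Karpelevich-Schiffmann factorization
\cite{Schiffmann}, and we combine it with the selection rule to get an orthonormal
basis.

Section~\ref{sec2} fixes a boson realization of the modules, states the classical
results that we need and introduces the projected vectors. Section~\ref{sec3} compares
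the Gel'fand-Zetlin bases of $U(n)$ and $O(n)$ and proves the selection rule.
Section~\ref{sec4} is devoted to overlaps and orthonormalization. Section~\ref{sec5}
contains the examples, and one elementary lemma on polynomials is proved in
Appendix~\ref{appA}.

\section{The group $U(n)$ and its subgroup $O(n)$}
\label{sec2}

This section collects the background. We realize the simple modules of both groups in
one polynomial ring, describe their Gel'fand-Zetlin (GZ) bases by tableaux, and then
define the vectors from which our basis will be chosen.

\subsection{Definitions and boson realization}

Let $\cR=\C[x_{kl}:1\leq k,l\leq n]$ be equipped with the Fock inner product. It is
linear in the second argument, and multiplication by $x_{kl}$ has adjoint
$\partial_{kl}=\partial/\partial x_{kl}$. An element $g\in U(n)$ acts by the unitary
algebra automorphism $x_{kl}\mapsto\sum_m g_{mk}x_{ml}$, and the matrix units of
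$\mathfrak{gl}(n)$ act by $E_{km}=\sum_l x_{kl}\partial_{ml}$. The subgroups $U(k)$ and
$O(k)$ act on the first $k$ standard basis vectors $e_1,\dots,e_k$ of $\C^n$. We let
$\delta_k\in O(n)$ be the reflection that changes the sign of $e_k$, and we put
\begin{equation}
L_{ij}:=\sqrt{-1}\,(E_{ij}-E_{ji}),\qquad L_i:=L_{i,i+1}\qquad(i<j).
\end{equation}
For $f_1,\dots,f_r\in\C^n$ define
\begin{equation}
\Delta(f_1,\dots,f_r):=\det\Big(\sum_{k}(f_m)_k\,x_{kl}\Big)_{1\leq m,l\leq r},
\end{equation}
so that $g\Delta(f_1,\dots,f_r)=\Delta(gf_1,\dots,gf_r)$.

Let $\cR_k\subset\cR$ be generated by the $x_{ml}$ with $m\leq k$. Let
$I_k\subset\cR_k$ be the ideal generated by the invariants
$\sum_{m\leq k}x_{ml}x_{ml'}$. Its orthogonal complement in $\cR_k$ is the space
$\cH_k$ of harmonic polynomials, which are those annihilated by all
$\sum_{m\leq k}\partial_{ml}\partial_{ml'}$. We write $\pi_k:\cR_k\to\cH_k$ for the
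orthogonal projection. It commutes with $O(k)$.

\subsection{Simple modules of $U(n)$ and $O(n)$}

For a partition $\sigma$ we denote by $\sigma'_c$ the length of its $c$'th column. If
$\sigma$ has at most $k$ rows, let $V_k(\sigma)$ be the span of all products, over the
columns $c$ of $\sigma$, of determinants $\Delta$ having $\sigma'_c$ arguments from
$\C^k$. This is the simple $U(k)$-module of highest weight $\sigma$. Put
\begin{equation}
W_k(\sigma):=V_k(\sigma)\cap\cH_k,\qquad
\OO_k:=\{\sigma:\sigma'_1+\sigma'_2\leq k\}.
\end{equation}
The index $k$ is dropped when $k=n$. A vector is said to have $U(k)$-type $\sigma$, or
$O(k)$-type $\sigma$, if it lies in a sum of copies of $V_k(\sigma)$, respectively
$W_k(\sigma)$. The next theorem is the classical theory of harmonic polynomials, see
\cite{GW,KV}.

\begin{theo}
\label{theo_harmonic}
We have $\pi_kV_k(\sigma)=W_k(\sigma)$, and this space is non-zero precisely for
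$\sigma\in\OO_k$. The modules $W_k(\sigma)$, for $\sigma\in\OO_k$, form a complete
list of inequivalent simple $O(k)$-modules. Every element of $\cH_k$ of $O(k)$-type
$\sigma$ also has $U(k)$-type $\sigma$, and in particular has degree $|\sigma|$.
\end{theo}

The degree $d$ part of $I_k$ is an $O(k)$-quotient of a sum of copies of the degree
$d-2$ part of $\cR_k$. By induction on $d$ we therefore get
\begin{equation}
\label{eq_lower}
V_k(\sigma)=W_k(\sigma)\oplus
\big(\text{copies of $W_k(\kappa)$ with }|\kappa|<|\sigma|\big).
\end{equation}
For $\tau$ with at most $k$ rows we write $\sigma\prec\tau$ if $\sigma$ has at most
$k-1$ rows and $\tau_1\geq\sigma_1\geq\tau_2\geq\cdots\geq\sigma_{k-1}\geq\tau_k$. We
use the following form of the branching rules, see \cite{Molev,Proctor}.

\begin{theo}
\label{theo_branching}
Under $U(k-1)$ and $O(k-1)$ respectively, with $\tau\in\OO_k$ in the second case,
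\begin{equation}
V_k(\tau)\cong\bigoplus_{\sigma\prec\tau}V_{k-1}(\sigma),\qquad
W_k(\tau)\cong\bigoplus_{\sigma\prec\tau,\ \sigma\in\OO_{k-1}}W_{k-1}(\sigma).
\end{equation}
\end{theo}

From now on $\lambda$ is a fixed partition with at most $n$ rows,
$v_\lambda\in V(\lambda)$ is a highest weight vector of norm one, and
\begin{equation}
a_i:=\lambda_i-\lambda_{i+1}\qquad(1\leq i\leq n-1).
\end{equation}
Since $\det^2$ is trivial on $O(n)$, nothing is lost by taking $\lambda$ to be a
partition.

\subsection{Young tableaux and projected vectors}

Let $\Tab(\nu)$ be the set of semistandard Young tableaux of shape $\nu$ with entries
in $\{1,\dots,n\}$. For $T\in\Tab(\nu)$ let $T^{(k)}$ be the shape occupied by the
entries $\leq k$, and let $\wt_k(T)$ be the number of entries equal to $k$. The
partitions $T^{(k)}$ are the rows of the GZ-pattern of $T$. We call $T$
\emph{orthogonal} if $T^{(k)}\in\OO_k$ for all $k$. In other words, for each $k$ the
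first two columns together contain at most $k$ entries $\leq k$. The set of these
tableaux is denoted by $\Orth(\nu)$.

By Theorem~\ref{theo_branching} there are orthonormal bases
\begin{equation}
\{\xi_T:T\in\Tab(\nu)\}\subset V(\nu),\qquad
\{w_K:K\in\Orth(\nu)\}\subset W(\nu).
\end{equation}
They are determined up to phases by requiring that, for all $k$, the vector $\xi_T$
has $U(k)$-type $T^{(k)}$ and $w_K$ has $O(k)$-type $K^{(k)}$. The element $-1$ of
$O(k)$ acts on type $\sigma$ by $(-1)^{|\sigma|}$, and hence
\begin{equation}
\label{eq_signs}
\delta_k\xi_T=(-1)^{\wt_k(T)}\xi_T,\qquad
\delta_kw_K=(-1)^{\wt_k(K)}w_K.
\end{equation}

For an $n\times n$ matrix $\gamma$ of non-negative integers and $1\leq i\leq n-1$ put
\begin{equation}
\label{eq_eps}
\varepsilon_i(\gamma):=\max_{1\leq j\leq n}
\Big(\sum_{l\leq j}\gamma_{i+1,l}-\sum_{l<j}\gamma_{il}\Big).
\end{equation}
To a tableau $T$ we attach the matrix $\gamma(T)$ whose entry
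$\gamma_{kl}=T^{(k)}_l-T^{(k-1)}_l$ counts the letters $k$ in row $l$, and we write
$\varepsilon_i(T):=\varepsilon_i(\gamma(T))$. This is the usual crystal statistic. We
need three standard facts, for which we refer to \cite{BS} in the first two cases and
to \cite{GW} in the third.

\begin{theo}
\label{theo_standard}
\begin{itemize}
\item[(a)] The set $\Tab(\nu)$ is a disjoint union of $i$-strings $T_0,\dots,T_d$. The
members of a string differ only in $T^{(i)}$, and they satisfy $\varepsilon_i(T_m)=m$
and $\wt_i(T_m)-\wt_{i+1}(T_m)=d-2m$.
\item[(b)] The multiplicity of $V(\mu)$ in $V(\lambda)\otimes V(\nu)$ is the number of
$T\in\Tab(\nu)$ with $\lambda+\wt(T)=\mu$ and $\varepsilon_i(T)\leq a_i$ for all $i$.
\item[(c)] The space of $O(n)$-invariants in $V(\mu)$ has dimension one if all parts
of $\mu$ are even, and is zero otherwise.
\end{itemize}
\end{theo}

We can now introduce the objects of this paper. Here $dg$ is the normalized Haar
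measure and $d_\nu:=\dim W(\nu)$.

\begin{defi}
\label{defi_main}
Let $\nu\in\OO_n$. For $M,K\in\Orth(\nu)$ the projected vector
$\Psi_{MK}\in V(\lambda)$ is
\begin{equation}
\Psi_{MK}:=P_{MK}v_\lambda,\qquad
P_{MK}:=d_\nu\int_{O(n)}\overline{\langle w_M,gw_K\rangle}\;g\,dg.
\end{equation}
A tableau $K\in\Orth(\nu)$ is called admissible if
\begin{equation}
\label{eq_adm}
\wt_k(K)\equiv\lambda_k\pmod 2\quad(1\leq k\leq n),\qquad
\varepsilon_i(K)\leq a_i\quad(1\leq i\leq n-1).
\end{equation}
The set of admissible tableaux of shape $\nu$ is denoted by $\Adm(\lambda,\nu)$.
\end{defi}

For fixed $K$ the assignment $w_M\mapsto\Psi_{MK}$ is an $O(n)$-homomorphism
$W(\nu)\to V(\lambda)$. Thus $M$ consists of the labels supplied by the subgroup
chain, while $K$ is the candidate for the missing labels.

\section{Construction of the projected basis for $V(\lambda)$}
\label{sec3}

For an $O(n)$-module $Z$ we consider the subspace
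\begin{equation}
Z^\lambda:=\{\phi(v_\lambda):\phi\in\Hom_{O(n)}(V(\lambda),Z)\}.
\end{equation}
Since $\mathfrak{gl}(n)$ is the sum of $\mathfrak{so}(n)$ and the upper triangular
matrices, $v_\lambda$ generates $V(\lambda)$ under $O(n)$. Consequently
$\phi\mapsto\phi(v_\lambda)$ is injective, and
\begin{equation}
\label{eq_dim}
Z^\lambda\cong\Hom_{O(n)}(V(\lambda),Z).
\end{equation}
The linear relations among the projected vectors are governed by the echelon form of
$W(\nu)^\lambda$ in the GZ-basis. We first choose an order in which the two GZ-bases
are triangularly related. We then find out what a bound on the spectrum of one
rotation $L_i$ implies for leading terms, and finally we combine the conditions for
all $i$.

\subsection{Leading tableaux}

For $\alpha,\beta\in\N_0^n$ write $\alpha<\beta$ if $|\alpha|<|\beta|$, or if
$|\alpha|=|\beta|$ and the first non-zero coordinate of $\beta-\alpha$ is positive.
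For a matrix $\gamma$ let $\gamma^{(k)}\in\N_0^n$ be the sum of its first $k$ rows. We
declare that
\begin{equation}
\label{eq_order}
\gamma<\tilde\gamma\quad\text{if}\quad\gamma^{(k)}<\tilde\gamma^{(k)}
\text{ for the largest $k$ with }\gamma^{(k)}\neq\tilde\gamma^{(k)}.
\end{equation}
This is a total order compatible with addition, so it orders the monomials
$x^\gamma=\prod x_{kl}^{\gamma_{kl}}$ multiplicatively. Since
$\gamma(T)^{(k)}=T^{(k)}$, it also orders tableaux. The \emph{leading tableau} of a
non-zero vector of $V(\nu)$ or $W(\nu)$ is the largest tableau occurring in its
expansion in the $\xi_T$, respectively the $w_K$. A subspace has exactly as many
leading tableaux as its dimension.

The first lemma is the familiar triangularity of standard monomials.

\begin{lemm}
\label{lemm_monomial}
If $u\in V(\nu)$ has leading tableau $T$, then its leading monomial is
$x^{\gamma(T)}$.
\end{lemm}
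\begin{proof}
Let $[T]\in V(\nu)$ be the product of the minors $\Delta(e_{k_1},\dots,e_{k_r})$, where
$k_1<\dots<k_r$ runs over the columns of $T$. For the monomials $x^\gamma$ of one
minor, each $\gamma^{(k)}$ is a $0$-$1$ vector of a fixed size. All these vectors are
largest for the diagonal term. So $[T]$ has leading monomial $x^{\gamma(T)}$, and the
$[T]$ are linearly independent.

Let $\sigma=T^{(k)}$. Then $[T]$ lies in a $U(k)$-homomorphic image of
$\bigotimes_c\Lambda^{\sigma'_c}\C^k$, all of whose weights are $\leq\sigma$. Hence
$[T]$ involves only those $\xi_S$ with $S^{(k)}\leq T^{(k)}$ for all $k$, and these
satisfy $S\leq T$. The transition matrix between the $[T]$ and the $\xi_T$ is thus
triangular and invertible, which gives the claim.
\end{proof}

\begin{lemm}
\label{lemm_triangular}
Let $\nu\in\OO_n$ and $T\in\Tab(\nu)$. If $T$ is orthogonal, then
\begin{equation}
\pi\xi_T\in c_Tw_T+\Span\{w_K:K<T\}\quad\text{with}\quad c_T\neq0.
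\end{equation}
If $T$ is not orthogonal, then $\pi\xi_T\in\Span\{w_K:K<T\}$.
\end{lemm}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $\sigma=T^{(n-1)}$, and let
$\iota:V_{n-1}(\sigma)\to V(\nu)$ be the $U(n-1)$-embedding. Up to a scalar, $\xi_T$ is
the image of the GZ-vector obtained by erasing the letters $n$. Consider the component
of $\pi\iota$ in the summand $W_{n-1}(\kappa)$ of $W(\nu)$. By \eqref{eq_lower} it
vanishes unless $|\kappa|<|\sigma|$ or $\kappa=\sigma$. In the first case it
contributes only tableaux $K<T$. In the second case, which requires
$\sigma\in\OO_{n-1}$, it equals $c\,\pi_{n-1}$ for a scalar $c$. By induction it
remains to prove that $c\neq0$.

Take $0\neq w\in W(\nu)$ of $O(n-1)$-type $\sigma$. Let $w_0$ be its part of highest
degree in $x_{n1},\dots,x_{nn}$. This is an eigencomponent for $E_{nn}$, so it lies in
$V(\nu)$ and has $O(n-1)$-type $\sigma$. The terms of highest degree in these variables
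in $\sum_{m\leq n}\partial_{ml}\partial_{ml'}w=0$ give
$\sum_{m<n}\partial_{ml}\partial_{ml'}w_0=0$. So the coefficients of $w_0$, as a
polynomial in $x_{n1},\dots,x_{nn}$, lie in $\cH_{n-1}$. By
Theorem~\ref{theo_harmonic}, $w_0$ has $U(n-1)$-type $\sigma$, which means that it is
in the image of $\iota$. Now
$\langle w,\pi w_0\rangle=\langle w,w_0\rangle=\|w_0\|^2\neq0$, and therefore
$c\neq0$.
\end{proof}

\subsection{The action of one rotation}

Fix $i\in\{1,\dots,n-1\}$, and let $SO(2)\subset U(2)$ act on $e_i$ and $e_{i+1}$. For
an $SO(2)$-module $Z$ and $a\in\N_0$ we put
\begin{equation}
Z[a]:=\Big\{z\in Z:\prod_{m=0}^{a}(L_i-a+2m)\,z=0\Big\}.
\end{equation}
The following lemma is proved in Appendix~\ref{appA}.

\begin{lemm}
\label{lemm_rotation}
If $0\neq u\in\cR[a]$ has leading monomial $x^\gamma$, then
$\varepsilon_i(\gamma)\leq a$.
\end{lemm}

The \emph{$i$-class} of a tableau $T$ is the set $\cS$ of all semistandard tableaux
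$S$ with $S^{(k)}=T^{(k)}$ for $k\neq i$. The number $\wt_i(S)+\wt_{i+1}(S)$ is
constant on $\cS$, and we call its parity the parity of $\cS$. The orthogonal
projection onto $\Span\{\xi_S:S\in\cS\}$ is a product of isotypic projections for the
groups $U(k)$ with $k\neq i$. Each of these groups either contains $U(2)$ or commutes
with it, so the projection commutes with $U(2)$. In the same way, the orthogonal
projection onto the span of the $w_S$, for orthogonal $S\in\cS$, commutes with $SO(2)$.

\begin{lemm}
\label{lemm_localU}
Let $\cS$ be an $i$-class, let $X=\Span\{\xi_S:S\in\cS\}$, and let $a\in\N_0$ have the
parity of $\cS$. Then the leading tableaux of $X[a]$ are exactly the $S\in\cS$ with
$\varepsilon_i(S)\leq a$.
\end{lemm}
\begin{proof}
One inclusion follows from Lemmas~\ref{lemm_monomial} and~\ref{lemm_rotation}, so it
suffices to count. By Theorem~\ref{theo_standard}(a), $\cS$ is a union of strings
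$T_0,\dots,T_d$ with $d\equiv a\pmod2$. Comparison of weights shows that $X$ has one
simple $\mathfrak{sl}(2)$-summand of dimension $d+1$ for each string. On this summand
$L_i$ has the eigenvalues $d,d-2,\dots,-d$, so the summand contributes $\min(a,d)+1$
to $\dim X[a]$. This is also the number of members of the string with
$\varepsilon_i\leq a$.
\end{proof}

The central step is to obtain the same inequality in the orthogonal GZ-basis. It does
not follow directly from Lemma~\ref{lemm_triangular}, because the projection $\pi$
destroys a leading tableau that is not orthogonal.

\begin{prop}
\label{prop_localO}
Let $0\neq w\in W(\nu)[a]$ have leading tableau $K$, and suppose that
$a\equiv\wt_i(K)+\wt_{i+1}(K)\pmod2$. Then $\varepsilon_i(K)\leq a$.
\end{prop}
\begin{proof}
Let $\cS$ be the $i$-class of $K$ and let $\cS^\circ$ be the set of its orthogonal
members. Put
\[
X=\Span\{\xi_S:S\in\cS\},\qquad Y=\Span\{w_S:S\in\cS^\circ\}.
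\]
After projecting we may assume that $w\in Y$. The space $Y$ lies in one simple
$O(i+1)$-submodule, and $\varepsilon_i$ ignores the letters larger than $i+1$. We may
therefore also assume that $n=i+1$.

Let $\rho:X\to Y$ be $\pi$ followed by the orthogonal projection onto $Y$. It commutes
with $SO(2)$. By Lemma~\ref{lemm_triangular}, if $u\in X$ has a leading tableau in
$\cS^\circ$, then $\rho u$ has the same leading tableau. Hence $\rho$ is surjective.
By Lemma~\ref{lemm_localU}, every $S\in\cS^\circ$ with $\varepsilon_i(S)\leq a$ is then
a leading tableau of $Y[a]$. We must show that there are no others. Since
$\dim Y[a]=\dim X[a]-\dim(\ker\rho)[a]$, it is enough to prove that
\begin{equation}
\label{eq_kernel}
\dim(\ker\rho)[a]\ \geq\ \#\{S\in\cS\setminus\cS^\circ:\varepsilon_i(S)\leq a\}.
\end{equation}

We begin with the right-hand side. There is nothing to prove unless some $S\in\cS$
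fails to be orthogonal. Write $\kappa=K^{(i-1)}$ and $\sigma=S^{(i)}$. Then
\[
\sigma'_1+\sigma'_2\geq i+1,\qquad \kappa'_1+\kappa'_2\leq i-1,\qquad
\nu'_1+\nu'_2\leq i+1,\qquad \sigma'_c\leq\min(\kappa'_c+1,\nu'_c).
\]
With $r=\kappa'_1$ and $s=\kappa'_2$ these inequalities force
\begin{equation}
\label{eq_rs}
r+s=i-1,\qquad\nu'_1=r+1,\qquad\nu'_2=s+1.
\end{equation}
So $\cS\setminus\cS^\circ$ consists of the members of $\cS$ whose first two columns
both end with the letter $i$. Let a bar denote the deletion of the first two columns
of a shape or a tableau. Then $S\mapsto\bar S$ injects $\cS\setminus\cS^\circ$ into
the $i$-class of $\bar K$, which has the same parity as $\cS$.

For $S\in\cS\setminus\cS^\circ$ all letters $i+1$ lie in rows $\leq s+1$, so the
maximum in \eqref{eq_eps} is attained at some $j\leq s+1$, both for $S$ and for
$\bar S$. For such $j$ the two deleted letters $i$ do not enter \eqref{eq_eps},
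because they lie in rows $\geq s+1$. Thus $\varepsilon_i(\bar S)=\varepsilon_i(S)$. Let
$\bar X\subset V(\bar\nu)$ be the span of the GZ-vectors in the $i$-class of $\bar K$.
By Lemma~\ref{lemm_localU}, the right-hand side of \eqref{eq_kernel} is at most
$\dim\bar X[a]$. It therefore suffices to construct an injective $SO(2)$-homomorphism
$\bar X\to\ker\rho$.

Let $K_0$ be the part of $K$ with entries $\leq i-1$. The vectors of $U(i-1)$-type
$\kappa$ in $V(\nu)$ form a module $V_{i-1}(\kappa)\otimes X$, in which
$\xi_{K_0}\otimes X$ is identified with $X$. Likewise the vectors of $O(i-1)$-type
$\kappa$ in $W(\nu)$ form a module $W_{i-1}(\kappa)\otimes Y$, in which
$w_{K_0}\otimes Y$ is identified with $Y$. Consider the map from the first module to
the second given by $\pi$ followed by orthogonal projection. By \eqref{eq_lower} and
Schur's lemma it has the form $\pi_{i-1}\otimes\rho'$. By
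Lemma~\ref{lemm_triangular} we have $\rho=c_{K_0}\rho'$ with $c_{K_0}\neq0$. It follows
that, for $0\neq h\in W_{i-1}(\kappa)$ and $u\in X$,
\begin{equation}
\label{eq_criterion}
h\otimes u\in I_n\quad\Longrightarrow\quad u\in\ker\rho.
\end{equation}

Choose a basis $f_1,\dots,f_{i-1}$ of $\C^{i-1}$ such that the standard bilinear form
$f_m\cdot f_{m'}$ is $1$ for $m+m'=i$ and $0$ otherwise. Let $B\subset GL(i-1,\C)$ be
the Borel subgroup that is upper triangular in this basis. We take for $h$ the
$B$-highest weight vector
\[
h=\prod_c\Delta(f_1,\dots,f_{\kappa'_c})\in V_{i-1}(\kappa).
\]
To see that $h$ is harmonic, use the variables $z_{ml}=\sum_k(f_m)_kx_{kl}$. In these
variables the Laplacians of $\cR_{i-1}$ are
$\sum_m\partial^2/\partial z_{ml}\partial z_{i-m,l'}$. They annihilate a single
determinant by antisymmetry. The terms in which the two derivatives act on different
factors of $h$ vanish as well, since $\kappa'_c+\kappa'_{c'}<i$ for $c\neq c'$.

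Now consider the polynomial
\begin{equation}
q=\sum_{m=1}^{i+1}\Delta(f_1,\dots,f_r,e_m)\,\Delta(f_1,\dots,f_s,e_m).
\end{equation}
Expanding both determinants along their last rows shows that $q\in I_n$. We have
$\sum_{m<i}e_m\otimes e_m=\sum_{m<i}f_m\otimes f_{i-m}$, and by \eqref{eq_rs} every
$m<i$ satisfies $m\leq r$ or $i-m\leq s$. So the terms of $q$ with $m<i$ sum to zero,
and only those with $m=i$ and $m=i+1$ remain. These two terms have different degrees
in $x_{i1},\dots,x_{in}$. Hence $q$ is non-zero and $SO(2)$-invariant, and it is a
$B$-eigenvector of weight $\kappa-\bar\kappa$.

The $B$-eigenvectors of weight $\bar\kappa$ in $V(\bar\nu)$ form a $U(2)$-module
isomorphic to $\bar X$. Those of weight $\kappa$ in $V(\nu)$ form the space
$h\otimes X$. Multiplication by $q$ is an injective $SO(2)$-homomorphism from the first
space into the second, and its image lies in $I_n$. By \eqref{eq_criterion} it embeds
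$\bar X$ in $\ker\rho$, as required.
\end{proof}

\subsection{The selection rule}

The conditions coming from the different rotations can now be put together.

\begin{prop}
\label{prop_leading}
For $\nu\in\OO_n$ the set of leading tableaux of $W(\nu)^\lambda$ is
$\Adm(\lambda,\nu)$.
\end{prop}
\begin{proof}
We have $\delta_kv_\lambda=(-1)^{\lambda_k}v_\lambda$. Under the group $U(2)$ attached
to the index $i$, the vector $v_\lambda$ generates a simple module of dimension
$a_i+1$, so it is annihilated by $\prod_{m=0}^{a_i}(L_i-a_i+2m)$. Both properties pass
to every vector of $Z^\lambda$, for any $O(n)$-module $Z$. By \eqref{eq_signs}, a
leading tableau $K$ of $W(\nu)^\lambda$ therefore satisfies the congruences in
\eqref{eq_adm}. In particular $\wt_i(K)+\wt_{i+1}(K)\equiv a_i\pmod 2$, and
Proposition~\ref{prop_localO} gives $\varepsilon_i(K)\leq a_i$ for all $i$. Thus $K$ is
admissible.

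For the converse let $\mathcal L$ be the set of all $T\in\Tab(\nu)$, orthogonal or
not, that satisfy \eqref{eq_adm}. By \eqref{eq_signs} and Lemmas~\ref{lemm_monomial}
and~\ref{lemm_rotation}, the leading tableaux of $V(\nu)^\lambda$ lie in $\mathcal L$.
The module $V(\lambda)$ is self-dual under $O(n)$. So \eqref{eq_dim} and
Theorem~\ref{theo_standard}(b),(c) give
\[
\dim V(\nu)^\lambda=\dim\big(V(\lambda)\otimes V(\nu)\big)^{O(n)}=|\mathcal L|.
\]
Every element of $\mathcal L$ is therefore a leading tableau of $V(\nu)^\lambda$. Given
$K\in\Adm(\lambda,\nu)$, choose $u\in V(\nu)^\lambda$ with leading tableau $K$. Then
$\pi u\in W(\nu)^\lambda$, and its leading tableau is $K$ by
Lemma~\ref{lemm_triangular}.
\end{proof}

This brings us to the main result of the paper.

\begin{theo}
\label{theo_basis}
For every $n$ and every $\lambda$ the vectors
\begin{equation}
\Psi_{MK},\qquad\nu\in\OO_n,\quad M\in\Orth(\nu),\quad K\in\Adm(\lambda,\nu),
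\end{equation}
form a basis of $V(\lambda)$. If $K\in\Orth(\nu)$ is not admissible, then there are
scalars $t_{KA}$, independent of $M$, such that
\begin{equation}
\label{eq_expansion}
\Psi_{MK}=\sum_{A\in\Adm(\lambda,\nu),\ A>K}t_{KA}\,\Psi_{MA}.
\end{equation}
\end{theo}
\begin{proof}
Write the component of $O(n)$-type $\nu$ in $V(\lambda)$ as the orthogonal sum of the
images of isometric homomorphisms $j_1,\dots,j_m:W(\nu)\to V(\lambda)$. Schur's
orthogonality relations give
\begin{equation}
\Psi_{MK}=\sum_{\alpha=1}^m\langle w_K,j_\alpha^*v_\lambda\rangle\;j_\alpha w_M .
\end{equation}
By \eqref{eq_dim} the vectors $j_\alpha^*v_\lambda$ form a basis of $W(\nu)^\lambda$.
For each $M$ there is thus an isomorphism from the dual of $W(\nu)^\lambda$ onto
$\Span\{j_1w_M,\dots,j_mw_M\}$ that sends the restriction of
$\langle w_K,\cdot\rangle$ to $\Psi_{MK}$.

By Proposition~\ref{prop_leading} the reduced echelon basis of $W(\nu)^\lambda$ has
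the form
\[
u_A=w_A+\sum_{K<A,\ K\notin\Adm(\lambda,\nu)}t_{KA}\,w_K
\qquad(A\in\Adm(\lambda,\nu)).
\]
The functionals $\langle w_A,\cdot\rangle$ form the dual basis. For non-admissible $K$
we have $\langle w_K,\cdot\rangle=\sum_{A>K}t_{KA}\langle w_A,\cdot\rangle$ on
$W(\nu)^\lambda$. Both assertions follow.
\end{proof}

In particular $W(\nu)$ occurs in $V(\lambda)$ with multiplicity $|\Adm(\lambda,\nu)|$.
Only the second index of $\Psi_{MK}$ is tied to the GZ-basis. In the first index one
may use any basis of $W(\nu)$, for instance a weight basis or one adapted to $SO(n)$.
The theorem therefore covers the branching $SU(n)\supset SO(n)$ as well.

\section{Overlaps and orthonormal bases}
\label{sec4}

Projected vectors with different $K$ are in general not orthogonal. In this section we
compute their inner products and use them to orthonormalize the basis of
Theorem~\ref{theo_basis}.

\subsection{A product formula for the overlaps}

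Let $g_{[k]}$ be the upper left $k\times k$ block of $g\in O(n)$, and put
$\lambda_{n+1}=0$. Define a function on $O(n)$ and an operator on $W(\nu)$ by
\begin{equation}
\varphi_\lambda(g):=\langle v_\lambda,gv_\lambda\rangle
=\prod_{k=1}^n(\det g_{[k]})^{\lambda_k-\lambda_{k+1}},\qquad
G_\lambda:=\int_{O(n)}\varphi_\lambda(g)\,g\,dg.
\end{equation}
We have $P_{MK}^*P_{M'K'}=\delta_{MM'}P_{KK'}$ and
$\varphi_\lambda(g^{-1})=\varphi_\lambda(g)$. Hence
\begin{equation}
\label{eq_overlap}
\langle\Psi_{MK},\Psi_{M'K'}\rangle
=\delta_{MM'}\,d_\nu\,\langle w_{K'},G_\lambda w_K\rangle .
\end{equation}
To evaluate $G_\lambda$ we need Cauchy's integral, valid for $s\geq1$:
\begin{equation}
J(s,m):=\int_{-\pi/2}^{\pi/2}(\cos\theta)^{s-1}e^{\sqrt{-1}\,m\theta}\,d\theta
=\frac{\pi\,\Gamma(s)}
{2^{s-1}\,\Gamma\big(\frac{s+1+m}{2}\big)\Gamma\big(\frac{s+1-m}{2}\big)}.
\end{equation}
The next formula is a form of the factorization in \cite{Schiffmann}. We include a
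direct proof by Euler angles, which also fixes the normalization.

\begin{prop}
\label{prop_product}
Let $\Pi_\lambda=\prod_{k}\frac12\big(1+(-1)^{\lambda_k}\delta_k\big)$. Then
\begin{equation}
G_\lambda=\Bigg(\prod_{1\leq i<j\leq n}^{\rightarrow}
\frac{J(\lambda_i-\lambda_j+j-i,\;L_{ij})}{J(j-i,\;0)}\Bigg)\Pi_\lambda,
\end{equation}
where from left to right the factors are ordered as
$(1,2),\dots,(1,n),(2,3),\dots,(n-1,n)$.
\end{prop}
\begin{proof}
The element $r_{ij}(\theta)=\exp(\sqrt{-1}\,\theta L_{ij})$ is the rotation sending
$e_i$ to $e_i\cos\theta+e_j\sin\theta$. Almost every $g\in O(n)$ can be written
uniquely as
\[
g=Rg',\qquad R=r_{12}(\theta_2)\cdots r_{1n}(\theta_n),\qquad
|\theta_j|<\tfrac{\pi}{2},\qquad g'\in O(1)\times O(n-1).
\]
Here the $\theta_j$ are spherical coordinates of the point $Re_1=\pm ge_1$ on a
hemisphere. With $c_j=\cos\theta_j$, the Haar measure is proportional to
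$\prod_jc_j^{\,j-2}d\theta_j\,dg'$.

The rotations $r_{1j}$ with $j\leq k$ fix $e_1\wedge\dots\wedge e_k$, and those with
$j>k$ fix $e_2,\dots,e_k$. Therefore
\[
R^{-1}(e_1\wedge\dots\wedge e_k)
=(c_{k+1}\cdots c_n\,e_1+f)\wedge e_2\wedge\dots\wedge e_k,
\qquad f\in\Span\{e_j:j>k\}.
\]
Pairing with $g'(e_1\wedge\dots\wedge e_k)$, which has $e_1$ as a factor, gives
$\det g_{[k]}=c_{k+1}\cdots c_n\det g'_{[k]}$. So
$\varphi_\lambda(g)=\varphi_\lambda(g')\prod_jc_j^{\lambda_1-\lambda_j}$, and
integration over the $\theta_j$ produces the factors with $i=1$. We repeat the argument
in $O(n-1)$, acting on $e_2,\dots,e_n$, and so on. In the end an average over the
diagonal sign matrices is left, and it equals $\Pi_\lambda$.
\end{proof}

\subsection{An orthonormal basis for $V(\lambda)$}

List $\Adm(\lambda,\nu)$ as $A_1>\dots>A_m$ and put
$N_{\alpha\beta}:=d_\nu\langle w_{A_\beta},G_\lambda w_{A_\alpha}\rangle$. Let $D_r$ be
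the $r$'th leading principal minor of $N$, with $D_0=1$. By
Proposition~\ref{prop_product} these numbers are calculated entirely inside the
$O(n)$-module $W(\nu)$.

\begin{coro}
All $D_r$ are positive. As $\nu$, $M$ and $r$ vary, the vectors
\begin{equation}
\frac{1}{\sqrt{D_{r-1}D_r}}\det
\begin{pmatrix}
N_{11}&\cdots&N_{1r}\\
\vdots&&\vdots\\
N_{r-1,1}&\cdots&N_{r-1,r}\\
\Psi_{MA_1}&\cdots&\Psi_{MA_r}
\end{pmatrix}
\end{equation}
form an orthonormal basis of $V(\lambda)$ adapted to
$O(n)\supset\dots\supset O(1)$. The coefficients in \eqref{eq_expansion} are
\begin{equation}
t_{KA_\beta}=d_\nu\sum_{\alpha=1}^m(N^{-1})_{\beta\alpha}
\langle w_K,G_\lambda w_{A_\alpha}\rangle.
\end{equation}
\end{coro}
\begin{proof}
By \eqref{eq_overlap}, $N$ is the Gram matrix of $\Psi_{MA_1},\dots,\Psi_{MA_m}$. These
vectors are independent by Theorem~\ref{theo_basis}, so $N$ is positive definite, and
the first formula is the Gram-Schmidt process. The second follows by taking the inner
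product of $\Psi_{MA_\alpha}$ with both sides of \eqref{eq_expansion}.
\end{proof}

For $n=3$, orthonormalizing the projected vectors by the Gram-Schmidt process is due
to Vergados \cite{Vergados}.

\section{Examples: The cases $n=3$ and $n=5$}
\label{sec5}

We first check that Theorem~\ref{theo_basis} reduces to Elliott's rule when $n=3$.
Angular momentum $L$ is carried by two simple $O(3)$-modules. They have shapes $(L)$
and $(L,1)$, the latter being replaced by $(1,1,1)$ when $L=0$. The congruences in
\eqref{eq_adm} imply $|\nu|\equiv|\lambda|\pmod 2$, which selects one of the two. The
shape $K^{(2)}$ is either $(k)$ with $1\leq k\leq L$, or one of $\emptyset$ and
$(1,1)$, in which case we put $k=0$. The congruences give $k\equiv a_1\pmod 2$.

If $k\geq1$, then the first row of $K$ is $1^\epsilon2^{k-\epsilon}3^{L-k}$, where
$\epsilon\in\{0,1\}$ has the parity of $\lambda_1$. We find
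$\varepsilon_1(K)=k-\epsilon$ and $\varepsilon_2(K)=L-k$. The only exception is
$\nu=(L,1)$ with $k=\epsilon=1$, where $\varepsilon_2(K)=L$. In that case
$L\equiv a_2\pmod2$, so the condition is still $L-k\leq a_2$. If $k=0$, then
$\varepsilon_1(K)=0$, $L\equiv a_2\pmod2$ and $\varepsilon_2(K)\in\{L-1,L\}$.
Altogether the admissible labels are
\begin{equation}
k=a_1,\,a_1-2,\,\dots,\,1\text{ or }0,\qquad
L=\begin{cases}
k,\,k+1,\,\dots,\,k+a_2,&\text{if }k>0,\\
a_2,\,a_2-2,\,\dots,\,1\text{ or }0,&\text{if }k=0.
\end{cases}
\end{equation}
For $a_1\leq a_2$ this is the rule of \cite{Elliott}.

Next let $n=5$ and $\lambda=(4,2,2,2,0)$. This weight lies outside the stable range,
and $\dim V(\lambda)=200$. Here $(a_1,a_2,a_3,a_4)=(2,0,0,2)$, and every letter must
occur an even number of times. Orthogonality excludes the letter $1$, and
$\varepsilon_1\leq2$ allows at most two letters $2$. Since $\varepsilon_2=0$, two
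letters $3$ could only stand below two letters $2$, which orthogonality forbids. Then
$\varepsilon_3=0$ excludes the letter $4$, and $\varepsilon_4\leq2$ allows at most two
letters $5$. The admissible tableaux are therefore
\begin{equation}
\ytableausetup{centertableaux,smalltableaux}
\emptyset,\quad\ytableaushort{22}\,,\quad\ytableaushort{55}\,,\quad
\ytableaushort{2255}\,,\quad\ytableaushort{225,5}\,,\quad\ytableaushort{22,55}\,.
\end{equation}
The corresponding dimensions add up to $1+14+14+55+81+35=200$.

The only repeated shape is $\nu=(2)$. Identify $W(\nu)$ with the traceless symmetric
$5\times5$ matrices. The tableaux of even weight are $kk$, for $2\leq k\leq5$, and we
may take
\begin{equation}
w_{kk}=\frac{1}{\sqrt{k(k-1)}}
\operatorname{diag}(\underbrace{1,\dots,1}_{k-1},\,1-k,\,0,\dots,0).
\end{equation}
Since $J(s,2)/J(s,0)=(s-1)/(s+1)$, Proposition~\ref{prop_product} shows that on
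diagonal matrices
\begin{equation}
G_\lambda=\frac{3}{70}\prod_{i<j}^{\rightarrow}\frac{s_{ij}+(i\,j)}{s_{ij}+1},
\qquad s_{ij}=\lambda_i-\lambda_j+j-i,
\end{equation}
where $(i\,j)$ interchanges two diagonal entries. The Gram matrix of the basis vectors
$\Psi_{M,22}$ and $\Psi_{M,55}$ is then
\begin{equation}
N=\begin{pmatrix}31/270&\sqrt{10}/180\\[2pt]\sqrt{10}/180&11/60\end{pmatrix}.
\end{equation}
The two remaining non-zero projected vectors are
\begin{equation}
\Psi_{M,33}=\frac1{\sqrt3}\,\Psi_{M,22},\qquad
\Psi_{M,44}=\frac1{\sqrt6}\,\Psi_{M,22}.
\end{equation}
As $22>33>44>55$, this agrees with \eqref{eq_expansion}. It also shows that knowing
the multiplicity is not enough to choose a basis, since three of the six pairs of
non-zero projected vectors are linearly dependent.

\appendix
\section{Appendix}
\label{appA}

Here we prove Lemma~\ref{lemm_rotation}. For a non-zero polynomial $F(y_1,\dots,y_n)$
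let $D(F)$ be the degree in $t$ of $F(y_1+t,\dots,y_n+t)$. This degree is additive on
products, and partial derivatives do not increase it.

\begin{lemm}
\label{lemm_degree}
Let $y_1^{q_1}\cdots y_n^{q_n}$ be the lexicographically smallest monomial of $F$, and
suppose that $F$ has degree at most $p_l+q_l$ in $y_l$ for each $l$. Then
\begin{equation}
D(F)\geq\sum_{l\leq j}q_l-\sum_{l<j}p_l\qquad(1\leq j\leq n).
\end{equation}
\end{lemm}
\begin{proof}
Put $F_1=F$ and define recursively $H_l=y_l^{-q_l}F_l$ and $F_{l+1}=H_l|_{y_l=0}$. By
the choice of the $q_l$ these are non-zero polynomials, and $H_l$ has degree at most
$p_l$ in $y_l$. Taylor's formula
\[
F_{l+1}=\sum_{m=0}^{p_l}\frac{(-y_l)^m}{m!}\,\frac{\partial^mH_l}{\partial y_l^m}
\]
gives $D(F_{l+1})\leq D(H_l)+p_l$. Since $D(F_l)=q_l+D(H_l)$, we obtain
$D(F_l)\geq q_l-p_l+D(F_{l+1})$ and $D(F_l)\geq q_l$. Apply the first inequality for
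$l<j$ and the second for $l=j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm_rotation}]
When $E_{i,i+1}$ or $E_{i+1,i}$ acts on a monomial $x^{\tilde\gamma}$, the vectors
$\tilde\gamma^{(k)}$ with $k\neq i$ do not change. We may therefore discard from $u$
all monomials for which one of these vectors differs from $\gamma^{(k)}$. What remains
is a fixed monomial in the other variables times a polynomial that is homogeneous of
degree $p_l+q_l$ in each pair $(x_{il},x_{i+1,l})$, where $p_l=\gamma_{il}$ and
$q_l=\gamma_{i+1,l}$.

Let $u_0$ be the part of $u$ of highest degree in $x_{i1},\dots,x_{in}$. Since
\eqref{eq_order} compares sizes first, $u_0$ contains $x^\gamma$. The operator
$E_{i,i+1}$ raises this degree by one and $E_{i+1,i}$ lowers it by one. The terms of
highest degree in $\prod_{m=0}^a(L_i-a+2m)u=0$ thus give $E_{i,i+1}^{a+1}u_0=0$.

Now put $x_{i+1,l}=y_l$ and set all other variables equal to $1$. Distinct monomials
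of $u_0$ remain distinct, so $u_0$ becomes a non-zero polynomial $F(y)$, and
$E_{i,i+1}$ becomes $\sum_l\partial/\partial y_l$. Hence $D(F)\leq a$. By
\eqref{eq_order}, $(p_1,\dots,p_n)$ is the lexicographically largest exponent of
$x_{i1},\dots,x_{in}$ in $u_0$. So $(q_1,\dots,q_n)$ is the lexicographically smallest
exponent in $F$, and Lemma~\ref{lemm_degree} yields
$\varepsilon_i(\gamma)\leq D(F)\leq a$.
\end{proof}

\end{document}
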